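# Non-Fermi Liquids in the Extended Hubbard Model: Exact Results from $U=\infty$ to $U=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study the generalized Anderson model and the large dimensionality ($D$) limit of the two-band extended Hubbard model for a Lorentzian band, without truncating any scaling equations. For every $U$, every density-density interaction, every exchange $J\ge0$ and every nonzero hybridization, the spin is quenched and only two possibilities remain. Either the damping vanishes at the Fermi level and Luttinger's theorem holds, or the chemical potential is pinned over a density interval at least two electrons wide. In the second case the end points of the interval determine the Fermi-level self-energy exactly. The number two is sharp: a valence crossing survives weak hybridization if it transfers more than two electrons, and is rounded if it transfers fewer. This establishes the intermediate non-Fermi liquid proposed by Si and Kotliar, locates its boundary at weak hybridization, and shows that it extends to $U=0$.

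## I. Introduction

A Fermi liquid has two sharp signatures at zero temperature. The damping of an electron vanishes on the Fermi surface, and the volume inside that surface counts the electrons. Both can fail if a local degree of freedom escapes screening. In the large $D$ limit, whether this happens is a question about a quantum impurity [4].

Si and Kotliar proposed that valence fluctuations provide such a mechanism [1–3]. Their renormalization group (RG) analysis at $U=\infty$ found an intermediate phase, in which the local spin is quenched and the local charge is not. On the lattice it is a non-Fermi liquid metal with a pinned chemical potential.

Si's review [1] leaves three matters open. The RG is perturbative in the hybridization and in the spin-flip amplitude, and the latter grows large in this very phase. The boundary with the Fermi liquid is drawn only schematically. Finally, the fate of the phase as $U$ is lowered to zero is posed as an open problem.

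I address all three for the Lorentzian band used in Ref. [2]. The rest of this section defines the models and states the results. Section II derives constraints valid at any coupling, Section III constructs the intermediate phase, and Section IV treats the lattice.

### A. Physical considerations

Suppose that two degenerate valence states bind total charges differing by $Q$. A transition between them displaces $Q/2$ electrons of each spin. The orthogonality catastrophe gives it the scaling dimension $Q^2/4$, so power counting suggests that it is irrelevant for $Q>2$ [5,6]. Arguments of this kind, supported by numerical RG, explain related transitions in quantum dots [6], in models with screening channels [7], and in the attractive SU($N$) Anderson model [8]. They assume that both states are Fermi liquids and that the tunneling is weak.

Rigorous results exist for the inverse-square Ising chain and the Ohmic spin-boson model. They include long-range order, its discontinuous onset and its sharp threshold [9–12], and recently the exact size of the critical jump [13]. These works rely on a symmetry between the two states, and mostly on ferromagnetic correlation inequalities. The mixed valence problem has no such symmetry, and one of its states carries a Kondo effect of its own. The arguments below use neither tool.

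### B. The impurity model

The generalized Anderson model is

$$H=\sum_{k\sigma}(\epsilon_k-\mu)c^\dagger_{k\sigma}c_{k\sigma}+h,$$

$$h=(\epsilon_d-\mu)n_d+Un_{d\uparrow}n_{d\downarrow}+t\sum_\sigma(d^\dagger_\sigma c_\sigma+{\rm h.c.})+Vn_dn_c+J\vec S_d\cdot\vec s_c .\tag{1}$$

Here $c_\sigma=\sum_k\varphi_kc_{k\sigma}$ is the conduction orbital at the impurity, and its density of states is $\rho(\epsilon)=\Gamma/[\pi(\epsilon^2+\Gamma^2)]$. I write

$$N_\sigma=n_{d\sigma}+n_{c\sigma},\qquad N=N_\uparrow+N_\downarrow,\qquad S=N_\uparrow-N_\downarrow,\qquad n=\langle N\rangle .$$

Throughout, $J\ge0$, $0\le U\le\infty$, and $V$ and $\epsilon_d$ are arbitrary. At zero temperature I find the following.

**(i)** For every $t\ne0$ the spin is quenched, in the sense that the local spin correlations tend to zero at long times. The function $n(\mu)$ has at most one discontinuity. If it jumps from $N_-$ to $N_+$, then

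$$Q\equiv N_+-N_-\ \ge\ 2 .\tag{2}$$

For $N_-<n<N_+$ the charge is not quenched, and a pairing correlation decays with an exponent no larger than $(Q-2)^2/2$.

**(ii)** Let two valence states cross at $t=0$, producing a jump $Q_0$ in $n(\mu)$. For all sufficiently small $t\ne0$, the jump survives if $Q_0>2$, with $Q\to Q_0$ as $t\to0$. It disappears if $Q_0<2$.

### C. The lattice model

The two-band extended Hubbard model has the term $h$ on every site:

$$H=\sum_{k\sigma}(\epsilon_k-\mu)c^\dagger_{k\sigma}c_{k\sigma}+\sum_ih_i .\tag{3}$$

As in Ref. [1], I consider its homogeneous normal solution at $D=\infty$. Let $\Sigma$ be the full self-energy of the $c$ electrons, including the effect of the hybridization.

**(iii)** For every $t\neq0$ and every density $n$,

$$\mu-\Sigma(i0^+)=i\Gamma\,\frac{1+R}{1-R},\qquad
R=\begin{cases}(1-p)e^{i\pi N_-}+p\,e^{i\pi N_+},&N_-<n<N_+,\\ e^{i\pi n},&\text{otherwise},\end{cases}\tag{4}$$

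where $p=(n-N_-)/Q$. The first case is a non-Fermi liquid metal whenever $Q>2$.

**(iv)** At $J=0$ the boundary of this phase for $t\to0$ is known in closed form for all $U$. There are fixed values of $V$, $\epsilon_d$ and $t\ne0$ for which the phase is present at every $0\le U\le\infty$. At $U=0$, any $V<0$ produces it if $t$ is small enough.

Pinning was previously known exactly in the Falicov-Kimball limit $t=0$ [14]. For $t\neq0$ the evidence came from the RG, a Toulouse point, and numerical work on the spinless model [1–3,15].

## II. Non-Fermi liquids in the impurity model: constraints at any coupling

### A. Coulomb gas of the cluster

The free propagator of $c_\sigma$ is $(i\omega+\mu+i\Gamma\,{\rm sgn}\,\omega)^{-1}$. This is also the propagator of one level coupled to an infinitely wide lead. I therefore treat the $d$ and $c$ orbitals together as a cluster, with occupation-number configurations $\alpha$ and projectors $X_\alpha$. All interactions lie inside the cluster, and $\mu$ enters only through $-\mu N$.

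Expand to all orders in the coupling to the lead [16]. Consider a history $\alpha(\tau)$ in which electrons of spin $\sigma$ enter the cluster at times $\tau_i$ and leave at times $\tau'_j$. It carries the factor

$$\det{\cal D}(\tau_i-\tau_j'),\qquad {\cal D}(\tau)=-\frac{\Gamma}{\beta\sin(\pi\tau/\beta)} .\tag{5}$$

Every history has positive total weight. To see this, approximate the band by a chain that starts at $c$, and attach $d$ in front of it. Order all up-spin orbitals along the chain, followed by all down-spin orbitals [17]. The hopping matrix elements can then all be made negative. The spin-flip term equals $-\frac J2(d^\dagger_\uparrow c_\uparrow)(c^\dagger_\downarrow d_\downarrow)+{\rm h.c.}$, so it has the same sign for $J\geq0$.

By Cauchy's formula, the modulus of (5) is the Boltzmann factor of a logarithmic gas of kinks in $N_\sigma(\tau)$. With a short-time cutoff $a$, the weight is

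$$W=W_0\exp\Big(-\tfrac12\sum_\sigma{\cal E}[N_\sigma]\Big),\qquad
{\cal E}[f]=\frac12\int_0^\beta\! d\tau\int_{-\infty}^\infty\! d\tau'\,\frac{[f(\tau)-f(\tau')]^2}{(|\tau-\tau'|+a)^2},\tag{6}$$

where histories are extended periodically. The factor $W_0$ is local in time. It contains the diagonal cluster energies, $|t|$ for each hybridization event, $J/2$ for each spin flip, and $(\Gamma/\pi a)^{1/2}$ for each hop to or from the lead.

Equation (6) is also the history expansion of the bosonized Hamiltonian

$$H_a=H_{\rm cl}+\sum_{q\sigma}\omega_q(b^\dagger_{q\sigma}+g_qN_\sigma)(b_{q\sigma}+g_qN_\sigma),\qquad
\sum_qg_q^2\,\delta(\omega-\omega_q)=\frac{e^{-a\omega}}{\omega},\tag{7}$$

where $H_{\rm cl}$ is the cluster matrix that generates $W_0$.

The limit $a\to0$ is taken first, at fixed $\beta$. It reproduces the wide-band fermion model up to a constant in the energy [18], and ratios of weights become those given by (5). I take this standard ultraviolet step as given. No approximation is made at low energies.

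One short-time estimate will be needed. In real time $s$, the free orbital satisfies $\{c(s),c^\dagger\}=e^{i\mu s-\Gamma|s|}$, and $h$ is bounded. Hence $\|X_\alpha(s)-X_\alpha\|^2\le C|s|$, and the spectral weight of $X_\alpha$ above a frequency $\Lambda$ is at most $C/\Lambda$. The spectral representation then gives, uniformly in $\beta$,

$${\rm Prob}[\alpha(\tau)\neq\alpha(0)]\le C|\tau|^{1/2}.\tag{8}$$

Here and below, $C$ denotes a constant that may change from line to line.

### B. Branches of the ground state

By a *ground state* I mean any limit of the distribution (6) as $\beta\to\infty$, allowing fields on the configurations that vanish in the limit. This includes cooling at fixed density. By (8), such limits exist along subsequences.

A ground state is stationary in time. By the ergodic theorem, almost every history spends a definite fraction $v_\alpha$ of its time in each configuration. I call the vector $v$ a *branch* if it lies in the support of its distribution in some ground state. For $f=\sum f_\alpha X_\alpha$, let $f(v)=\sum f_\alpha v_\alpha$.

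Let $\Omega(f)$ be the impurity grand potential of $H-f$. At $T=0$,

$$\max_{\rm branches}f(v)=\lim_{\lambda\downarrow0}\frac{\Omega(0)-\Omega(\lambda f)}{\lambda}.\tag{9}$$

Indeed, Hölder's inequality for traces gives

$$\Big\langle\exp\Big(\lambda\int_0^Lf\,d\tau\Big)\Big\rangle\le e^{L[\Omega(0)-\Omega(\lambda f)]},$$

so time averages above the right side of (9) have probability zero. Removing $\lambda$ slowly as $\beta\to\infty$ gives a ground state that attains it. In particular, the one-sided limits of $n(\mu)$ are the extreme values of $N(v)$.

For $t\ne0$, every branch visits every configuration:

$$v_\alpha>0\quad\text{for all }\alpha.\tag{10}$$

If this failed, the construction just given, with $f=-X_\alpha$, would produce a ground state vector $\Psi$ with $X_\alpha\Psi=0$. Normalize the energy so that $H\ge0$ and $H\Psi=0$. Let $\cal I$ be the set of cluster operators that annihilate $\Psi$. It is closed under left multiplication, and its even and odd elements can be treated separately. I show that ${\cal I}=\{0\}$.

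Let $\psi=\sum'\varphi_kc_{k\sigma}$, with the sum restricted to $\epsilon_k-\mu>\Lambda$, and let $s_\Lambda=\sum'\varphi_k^2>0$. The equation of motion gives

$$c_{k\sigma}\Psi=\varphi_k(H+\epsilon_k-\mu)^{-1}[h,c_\sigma]\Psi,\qquad\text{so}\qquad\|\psi\Psi\|\le2\|h\|s_\Lambda/\Lambda .$$

The operator $\psi-s_\Lambda c_\sigma$ anticommutes with all cluster fermions. For $Y\in\cal I$ it follows that $s_\Lambda Yc_\sigma\Psi=Y\psi\Psi$. Letting $\Lambda\to\infty$ gives $Yc_\sigma\in\cal I$. The lower tail of the band gives $Yc^\dagger_\sigma\in\cal I$ in the same way.

Thus $\cal I$ is closed under multiplication by $c$ operators on both sides. Consequently, when an element of $\cal I$ is expanded in $c$ operators, each coefficient is a $d$ operator belonging to $\cal I$.

For such a $d$ operator, $0=HY\Psi=[h,Y]\Psi=-Yh\Psi$. The terms of $Yh$ linear in $c$ and $c^\dagger$ show that $Yd^\dagger_\sigma$ and $Yd_\sigma$ lie in $\cal I$. The $d$ operators in $\cal I$ therefore form a two-sided ideal of a full matrix algebra. This ideal does not contain the identity, so it is zero. This proves (10).

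### C. Minimal distance between branches

Any two distinct branches $v,v'$ obey

$$\kappa\equiv\sum_\sigma[N_\sigma(v')-N_\sigma(v)]^2\ge2 .\tag{11}$$

Equivalently, they are at least a distance 2 apart in the $(N,S)$ plane. The derivation is a version of Thouless's energy-entropy argument [19]. It works by exchanging a segment between two independent histories, which removes the need for a symmetry.

Fix a small tolerance $\eta$ and a configuration $\alpha_0$. Call $\tau$ a *$v$-point* of a history if two conditions hold:

- $\alpha(\tau)=\alpha_0$;
- for every $r\ge\ell$, the averages of the $X_\alpha$ over $[\tau,\tau+r]$ and over $[\tau-r,\tau]$ are within $\eta$ of $v$.

Draw two histories independently, from ground states containing $v$ and $v'$. Let $F_j$ be the event that $j\ell$ is a $v$-point of the first and a $v'$-point of the second. By (10) and the ergodic theorem, $\ell$ can be fixed so that $F_j$ has a probability $q>0$.

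The Cauchy-Schwarz inequality gives $\sum_{i,j=1}^K{\rm Prob}(F_i\cap F_j)\ge q^2K^2$. Hence there is a $\delta>0$ such that, for all large $K$, at least $\delta K^2$ pairs satisfy

$$j-i\ge\delta K,\qquad{\rm Prob}(F_i\cap F_j)\ge\delta .$$

For such a pair, exchange the two histories on $I=[i\ell,j\ell]$. They agree at both ends, so no kink is created and the product of the two factors $W_0$ is unchanged. Let $\zeta_\sigma=N'_\sigma-N_\sigma$ be the difference of the original histories. By (6), the total action increases by

$$\Delta=\sum_\sigma\int_Id\tau\int_{I^c}d\tau'\,\frac{\zeta_\sigma(\tau)\zeta_\sigma(\tau')}{(\tau-\tau')^2}.\tag{12}$$

For each spin, the part with $\tau'>j\ell$ can be written as

$$\int_0^\infty\frac{d\omega}{\omega}\Big[\omega\!\int_0^{|I|}\!dr\,e^{-\omega r}\zeta_\sigma(j\ell-r)\Big]\Big[\omega\!\int_0^\infty\!dr\,e^{-\omega r}\zeta_\sigma(j\ell+r)\Big].$$

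On the event $F_i\cap F_j$ there are three ranges of $\omega$.

- For $\omega<1/|I|$, the first bracket is $O(\omega|I|)$, so the contribution is bounded.
- For $1/|I|<\omega<1/\ell$, each bracket equals $N_\sigma(v')-N_\sigma(v)$ up to $O(\eta+\omega\ell+e^{-\omega|I|})$.
- For $\omega>1/\ell$, the modulus of the contribution has bounded expectation, by (8) and $\zeta_\sigma(j\ell)=0$.

The other end of $I$ is treated identically. On a subset of $F_i\cap F_j$ of probability at least $\delta/2$, we therefore have $\Delta\le[2\kappa+O(\eta)]\ln K+C$.

After the exchange, the first history lies in the following event $B_{ij}$. Its averages over lengths $r\geq\ell$, taken outward from either end of $I$, are within $\eta$ of $v$. Those taken inward, with $\ell\le r\le|I|$, are within $\eta$ of $v'$. The second history lies in the event $B'_{ij}$ with $v$ and $v'$ interchanged. The bound on $\Delta$ gives

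$${\rm Prob}(B_{ij})\,{\rm Prob}'(B'_{ij})\ge C^{-1}K^{-2\kappa-O(\eta)}.\tag{13}$$

Two different events $B_{ij}$ can hold together only if their intervals are disjoint. Otherwise the stretch between two of their end points would have an average close to both $v$ and $v'$. Each interval has length at least $\delta K\ell$, so no history lies in more than $1/\delta$ of the events. The same is true of the $B'_{ij}$.

Now take the square root of (13), sum over the pairs, and use Cauchy-Schwarz:

$$\delta^{-1}\ge C^{-1}K^{2-\kappa-O(\eta)}.$$

Letting $K\to\infty$ and then $\eta\to0$ proves (11).

### D. Classification of the ground states

Spin reversal maps a branch $v$ to a branch $\bar v$. By (11), either $v=\bar v$ or $|S(v)|\ge1$.

By (10), $0<N_\sigma(v)<2$. A branch with $S\geq1$ therefore lies in the triangle with corners $(N,S)=(1,1),(3,1),(2,2)$, and not at a corner. Any two such points are less than 2 apart. So there is at most one magnetic pair $v_*,\bar v_*$, and all other branches are spin symmetric.

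Rotational invariance excludes this pair. Write $S=S_1+S_2$, where $S_2$ equals $n_{c\uparrow}-n_{c\downarrow}$ when $n_d=1$ and vanishes otherwise. Each of $S_1$ and $S_2$ takes the values $0,\pm1$, and each is the $z$ component of a vector operator.

Use the chain basis of Sec. II A, and let ${\cal N}_\uparrow$ count all up-spin electrons. The matrix elements of $d^\dagger_\uparrow d_\downarrow$ have the sign $(-1)^{{\cal N}_\uparrow}$. Those of $c^\dagger_\uparrow c_\downarrow$ have the sign $(-1)^{{\cal N}_\uparrow+n_d}$. The common factor $(-1)^{{\cal N}_\uparrow}$ can be absorbed into the basis vectors.

For $\lambda>0$, all off-diagonal elements of $H-\lambda(S_1^x-S_2^x)$ are then nonpositive. The matrix $H-\lambda(S_1^x+S_2^x)$ differs from it only in the signs of some off-diagonal elements, so its partition function is no larger. Rotating $x$ into $z$ and using (9) gives

$$|S_1(v_*)+S_2(v_*)|\le|S_1(v_*)-S_2(v_*)| .$$

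Hence $S_1(v_*)S_2(v_*)\le0$. Together with (10), this gives

$$|S(v_*)|\le\max\{|S_1(v_*)|,|S_2(v_*)|\}<1,$$

which contradicts $|S(v_*)|\geq1$.

All branches are therefore spin symmetric. Their charges lie in $(0,4)$ and differ by at least 2, so there are at most two branches. This proves (2). Any jump of $n(\mu)$ contains $n=2$ in its interior, so only one value of $\mu$ can have a jump.

At $T=0$ an autocorrelation function decreases with $\tau$, and its limit is the mean square of the time average. The spin correlations thus tend to zero. For $N_-<n<N_+$, the upper branch has probability $p=(n-N_-)/Q$, and

$$\lim_{\tau\to\infty}\langle N(\tau)N(0)\rangle-n^2=(n-N_-)(N_+-n).\tag{14}$$

The two branches also differ in $n_d$, because $n_c$ alone cannot change by 2. A ground state with two branches therefore has a quenched spin and an unquenched valence. This is the defining property of the intermediate phase.

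### E. Pairing correlations

Let $O^\dagger$ be $c^\dagger_\uparrow c^\dagger_\downarrow$ restricted to $n_d=0$, and take $N_-<n<N_+$. Repeat the exchange of Sec. II C with one change. At the ends of $I$, require the history on the lower branch to be in the empty state $|0\rangle$, and that on the upper branch to be in $O^\dagger|0\rangle$.

The exchanged histories then contribute to $\langle O(|I|)O^\dagger(0)\rangle$ and $\langle O^\dagger(|I|)O(0)\rangle$. In the chain basis both correlators are sums of positive terms.

The inserted pairs do not pass through the lead, so (12) holds with $\zeta_\sigma-1$ in place of $\zeta_\sigma$. Thus $\kappa$ becomes $2(Q/2-1)^2$, and the right side of (13) bounds the product of the two correlators from below. Both decrease with $\tau$. For every $\eta>0$ and all large $\tau$, it follows that

$$\langle O(\tau)O^\dagger(0)\rangle+\langle O^\dagger(\tau)O(0)\rangle\ \ge\ C_\eta^{-1}\,\tau^{-(Q-2)^2/2-\eta}.\tag{15}$$

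This completes (i). The local pair susceptibility diverges whenever $Q<2+\sqrt2$. At $U=\infty$ one always has $Q<3$, so the divergence found near the Toulouse point in Ref. [3] extends over the whole phase.

## III. Non-Fermi liquids in the impurity model: construction of the intermediate phase

At $t=0$ the valence $m=n_d$ is conserved. Let $\Omega_m(\mu)$ be the grand potential at fixed valence, and let $n_m=-d\Omega_m/d\mu$.

This derivative exists. For $J=0$ or $m\neq1$ the electrons are free. For $m=1$ and $J>0$, Sec. II applies within the sector, with the spin-flip term replacing $t$ in the last step of Sec. II B. There $1<N(v)<3$, which leaves no room for a jump.

Suppose that several valences are degenerate and lowest at $\mu=\mu_0$. Suppose also that two consecutive values of their densities, $\nu_-<\nu_+$, differ by $Q_0>2$. Choose any $\eta>0$ small enough that

$$\bar Q=Q_0-2\eta>2,\qquad x=\bar Q^2/4>1 .$$

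I show that, for small $t$, the time average of $N$ cannot lie in $(\nu_-+\eta,\nu_+-\eta)$.

### A. An inequality for kinks

Let $A$ be an event that depends on the history in an interval of length $L$, with $\beta/L$ an even integer. Repeat $A$ around the time circle by successive reflections, and define

$$z(A)={\rm Prob}(\text{all copies occur})^{L/\beta}.$$

Let $T_A$ be the part of $e^{-LH_a}$ that comes from histories in $A$. Then $z(A)=\|T_A\|_{\beta/L}/Z^{L/\beta}$, where $\|T\|_p=({\rm Tr}|T|^p)^{1/p}$. By positivity of the weights and the triangle inequality, $z$ is monotone and subadditive in $A$.

Now take events $A_j$ on disjoint intervals. Let $u(\tau)$ be periodic, piecewise linear, and constant on each of these intervals. Then

$$\Big\langle\prod_j1_{A_j}\,\exp\Big(\tfrac12{\cal E}(N,u)-\tfrac14{\cal E}[u]\Big)\Big\rangle\le\prod_jz(A_j),\tag{16}$$

where ${\cal E}(\cdot,\cdot)$ is the bilinear form of $\cal E$.

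To prove (16), replace $N_\sigma$ by $N_\sigma-u(\tau)/2$ in the boson term of (7). This multiplies each weight by the exponential in (16). For constant $u$, the replacement is a displacement of the bosons. With finitely many modes this is a unitary transformation that commutes with the cluster operators, so it changes no norm.

Slice the time outside the events into short steps with constant $u$, and apply Hölder's inequality to the trace. A step of length $s$ contributes $Z^{s/\beta}$, and an event contributes the norm of $T_{A_j}$. Dividing by $Z$ gives (16), which persists for a continuum of modes. This inequality combines Gaussian domination with the chessboard estimate [20].

### B. Scaling recursion

The block scheme is modeled on that of Duminil-Copin, Garban and Tassion for percolation [21], with (16) in place of independence. Define scales and tolerances by

$$L_{k+1}=M_kL_k,\qquad M_k=2^kM_0,\qquad\eta_0=\eta/2,\qquad\eta_{k+1}=\eta_k+4r/M_k .$$

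The integer $r\geq4$ is chosen below. Then $M_0$ is a power of two with $8r/M_0\le\eta/2$, so that $\eta_k\le\eta$ for all $k$. I also take $\beta/L_0$ to be a power of two.

A cell of length $L_k$ is *low* if its average of $N$ is at most $\nu_-+\eta_k$. It is *high* if the average is at least $\nu_+-\eta_k$. A pair of adjacent cells is *bad* unless both are low or both are high. Let $z_k$ be the value of $z$ for this event.

A bad pair at scale $k+1$ consists of $2M_k$ cells at scale $k$. One possibility is that it contains two nonoverlapping bad pairs. By (16) with $u=0$, this contributes at most $2M_k^2z_k^2$ to $z_{k+1}$.

Otherwise some cell $j$ belongs to every bad pair, and the label is constant along each side of $j$. Suppose that $j$ is among the first or last $r$ cells, or that the two labels agree. Then all but $r$ cells share one label, and by the choice of $\eta_{k+1}$ the large pair is not bad.

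What remains is a kink. It has low cells on one side of $j$, high cells on the other, and a bad pair containing $j$. The shorter side has $s\ge r$ cells. There are at most eight such arrangements for each $s$.

To bound a kink, take $u=0$ on the low side and $u=\bar Q$ on the high side. Let $u$ vary linearly across the neighbor of $j$ that lies outside the chosen bad pair. Extend both $u$ and the event by reflections. Since $\cal E$ is scale invariant at $a=0$, set $L_k=1$. Then

$${\cal E}(N,u)-{\cal E}[u]=\int d\tau\,(N-u-\nu_--\eta)\,\phi,$$

$$\phi(\tau)={\rm P}\!\!\int d\tau'\,\frac{u(\tau)-u(\tau')}{(\tau-\tau')^2}={\rm P}\!\!\int d\tau'\,\frac{u'(\tau')}{\tau-\tau'},$$

where I used $\int\phi=0$.

Away from the kinks, the first form of $\phi$ shows that $\phi\le0$ on low cells and $\phi\ge0$ on high cells. The cell average of $N-u-\nu_--\eta$ has the same sign. If $\phi$ is replaced by its cell averages, these cells therefore give a nonnegative contribution.

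By the second form, a kink at distance $y$ changes $\phi$ by $O(y^{-2})$ across a cell. The replacement thus costs $O(1)$ per kink. The few cells next to a kink also cost $O(1)$: its own contribution to $\phi$ is integrable, and those of the other kinks form alternating series. Hence ${\cal E}(N,u)\ge{\cal E}[u]-C$ per kink.

Keeping only pairs of times on opposite sides of the same kink gives ${\cal E}[u]\ge\bar Q^2\ln(s/2)$ per kink. The exponent in (16) is therefore at least $x\ln s-C$ per kink. Apply (16) with the $A_j$ equal to the copies of the bad pair. The result is $z({\rm kink})\le Cs^{-x}z_k$, and so

$$z_{k+1}\le C\sum_{s\ge r}s^{-x}\,z_k+2M_k^2z_k^2 ,\tag{17}$$

with a purely numerical constant $C$.

The sum converges precisely because $\bar Q>2$. Choose $r$ so that the coefficient of $z_k$ is at most $1/8$. Induction then gives

$$z_0\le\frac1{16M_0^2}\quad\Longrightarrow\quad z_k\le4^{-k}z_0\quad\text{whenever }4L_k\le\beta .\tag{18}$$

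### C. Initial condition

First take $t=0$ and $\mu=\mu_0$. Consider a pair of cells with valence $m$, and require $\lambda\int(N-\nu)\,d\tau\ge0$ on one of them. Bounding the indicator of this event by an exponential and using Hölder's inequality gives

$$z\le\exp\big\{L_0[2\Omega(\mu_0)-\Omega_m(\mu_0)-\Omega_m(\mu_0+\lambda)-\lambda\nu]\big\},$$

where $\Omega(\mu_0)$ is the full grand potential. For large $\beta$, the bracket is negative with the following choices:

- for a valence that is not lowest, $\lambda=0$;
- for a lowest valence with $n_m\le\nu_-$, $\nu=\nu_-+\eta_0$ and a small $\lambda>0$;
- for a lowest valence with $n_m\ge\nu_+$, $\nu=\nu_+-\eta_0$ and a small $\lambda<0$.

These events cover every bad pair, so $z_0$ is exponentially small in $L_0$.

Fix a large $L_*$. For each large $\beta$, choose $L_0\in[L_*,2L_*)$ so that $\beta/L_0$ is a power of two. Moving $\mu$ within $|\mu-\mu_0|\le1/L_*$ multiplies $z_0$ by at most $e^{16}$.

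Switching on $t$ can only increase $Z$. The histories that contain a hybridization event add at most $e^{4|t|L_0}-1$ to $z_0$, by the Dyson series and Hölder's inequality. The hypothesis of (18) therefore holds throughout this window of $\mu$, if $L_*$ is taken large and then $|t|$ small.

By (16), the probability of a bad pair is at most $z_k$. Let $\beta\to\infty$ and then $k\to\infty$. The time average of $N$ avoids $(\nu_-+\eta,\nu_+-\eta)$ with probability one.

A forbidden interval implies a jump, as in Ref. [22]. The hybridization changes $\Omega$ by at most $2|t|$. By concavity, $n\le\nu_-+4|t|L_*$ at the lower end of the window and $n\ge\nu_+-4|t|L_*$ at the upper end. For small $t$ and large $\beta$, some $\mu$ in the window therefore gives $n=(\nu_-+\nu_+)/2$. The limiting ground state must contain a branch on each side of the forbidden interval, so

$$N_-\le\nu_-+\eta,\qquad N_+\ge\nu_+-\eta .\tag{19}$$

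For a crossing of two valences, concavity also bounds any nearby jump by $Q_0+o(1)$ as $t\to0$. For $Q_0>2$, this and (19) give $Q\to Q_0$. For $Q_0<2$, this and (2) exclude a jump. Statement (ii) follows.

### D. Phase boundary

At $J=0$ the densities are

$$n_m=m+1+\frac2\pi\arctan\frac{\mu-mV}{\Gamma}.\tag{20}$$

Valences $0$ and $2$ cross directly if $\Omega_0+\Omega_2<2\Omega_1$, that is, if

$$U<U_*(\mu_0)=2\int_0^Vds\int_0^Vds'\,\rho(\mu_0-s-s').\tag{21}$$

Note that $U_*>0$ for every $V\neq0$. With (20), the condition $Q_0>2$ becomes

$$\begin{aligned}
m\leftrightarrow m+1:&\quad V<0\ \text{ and }\ (\mu_0-mV)\,[\mu_0-(m+1)V]<-\Gamma^2,\\
0\leftrightarrow2:&\quad V<0 .
\end{aligned}\tag{22}$$

This is the exact boundary for $t\to0$. The first line requires $V<-2\Gamma$. The position $\mu_0$ of a crossing can be chosen freely through $\epsilon_d$.

At $U=\infty$ the phase also exists for every $J>0$. The exchange changes $\Omega_1$ by at most $3J/4$. Set $\mu_0=V/2$ and let $V\to-\infty$. Then $n_0\to0$, and concavity over a range of $\mu$ of order $|V|$ gives $n_1\to3$. Hence $Q_0>2$ for large enough $|V|$.

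### E. Further remarks

At $J=0$, the stiffness constants of Ref. [1] are $\epsilon_j=1$ and $\epsilon_t=(Q_0^2+1)/4$. The threshold is therefore $\epsilon_t=5/4$, although the bare hybridization is already irrelevant at $\epsilon_t>1$. The difference is the spin part of the orthogonality, which Kondo screening removes.

This matters for a half-filled conduction band. At $U=\infty$ and $\mu=0$ one has $n_0=1$ and $1<n_1<3$. At weak hybridization there is then no intermediate phase for any $V$ or any $J\geq0$.

## IV. The extended Hubbard model in the large $D$ limit

### A. Reduction to the impurity model

For a Lorentzian band,

$$G(i\omega)=\int\frac{\rho(\epsilon)\,d\epsilon}{i\omega+\mu-\epsilon-\Sigma(i\omega)}=\frac1{i\omega+\mu+i\Gamma-\Sigma(i\omega)},\qquad\omega>0.\tag{23}$$

The self-consistent bath is thus independent of the interactions, and the local correlations of (3) are exactly those of (1) [2,4]. In particular, $n$ is the density per site. A jump of $n(\mu)$ is an interval of densities over which the chemical potential is pinned. By (i), there is at most one such interval, it is at least two electrons wide, and it contains half filling.

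### B. Self-energy at the Fermi level

Add one row and one column to the determinant (5), at the complex times $iy$ and $-iy$. I evaluate the average ratio of the new determinant to the old one in two ways.

First, expand in the added row and column. Varying $\cal D$ shows that the inverse of the old matrix averages to $-G$. The average ratio is therefore

$${\cal D}(2iy)+\iint d\tau\,d\tau'\,{\cal D}(iy-\tau')\,G(\tau'-\tau)\,{\cal D}(\tau+iy).$$

The Fourier transform of ${\cal D}(\tau+iy)$ is $2i\Gamma\theta(-\omega)e^{-|\omega|y}$.

Second, use Cauchy's formula. For each history the ratio is

$${\cal D}(2iy)\prod_i\frac{(\tau_i-iy)(\tau_i'+iy)}{(\tau_i+iy)(\tau_i'-iy)}={\cal D}(2iy)\exp\Big[-2i\int d\tau\,\frac{y\,N_\sigma(\tau)}{\tau^2+y^2}\Big].$$

At finite $\beta$, each linear factor is replaced by the corresponding sine.

Equate the two results, take the complex conjugate, and let $\beta\to\infty$:

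$$2y\int_0^\infty d\omega\,e^{-2\omega y}\,[1-2i\Gamma G(i\omega)]=\Big\langle\exp\Big[2i\int d\tau\,\frac{y\,N_\sigma(\tau)}{\tau^2+y^2}\Big]\Big\rangle .\tag{24}$$

As $y\to\infty$, the exponent tends to $2\pi iN_\sigma(v)$ by the ergodic theorem. Causality of $\Sigma$ gives $|G|\le1/\Gamma$ in the upper half plane, so the functions $G(z/y)$ form a normal family. By (24), each of their limits has the Laplace transform of the same constant. Hence $G(i0^+)$ exists, and

$$R\equiv1-2i\Gamma G(i0^+)=\big\langle e^{2\pi iN_\sigma(v)}\big\rangle .\tag{25}$$

This is a Friedel sum rule. Unlike the usual derivation [23], it does not assume a vanishing Luttinger integral, an assumption known to fail in some impurity models [24].

By Sec. II D, $N_\sigma(v)=N(v)/2$. Equations (23) and (25) then give (4), which proves (iii).

Outside the pinned interval, $\mu-\Sigma(i0^+)=-\Gamma\cot(\pi n/2)$ is real. The fraction of momenta with $\epsilon_k$ below this value is $n/2$ modulo 1, which is Luttinger's theorem. At $n=2$ the Fermi-level density of states vanishes, as in a Kondo insulator.

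Inside the pinned interval,

$$-{\rm Im}\,\Sigma(i0^+)=\frac{4\Gamma\,p(1-p)\sin^2(\pi Q/2)}{|1-R|^2}.\tag{26}$$

Since $Q<4$, this is strictly positive whenever $Q>2$. The Fermi-level density of states, ${\rm Re}(1-R)/2\pi\Gamma$, is then positive as well. The system is a metal whose electrons keep a finite lifetime at zero energy and zero temperature.

### C. From $U=\infty$ to $U=0$

Take $J=0$ and $V<-2\Gamma$. Choose $\epsilon_d$ so that the $0\leftrightarrow1$ crossing at $\mu_0$ satisfies (22). For $U\ge U_*(\mu_0)$, Sec. III applies with $(\nu_-,\nu_+)=(n_0,n_1)$. This includes the triple degeneracy at $U=U_*$.

For $U<U_*(\mu_0)$, valence 1 is never lowest. Indeed, since $n_0<n_1<n_2$, it lies above valence 0 for $\mu<\mu_0$ and above valence 2 for $\mu\geq\mu_0$. Section III then applies to the $0\leftrightarrow2$ crossing.

The estimates of Sec. III C are stable under small changes of $U$, and they are uniform for large $U$. By compactness, a single $t_0>0$ works for all $0\le U\le\infty$. For $0<|t|<t_0$, the non-Fermi liquid is thus present along the entire path from $U=\infty$ to $U=0$.

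At $U=0$, condition (21) holds for every $V\neq0$ and every $\epsilon_d$. Any attraction therefore gives a non-Fermi liquid once $t$ is small enough. This proves (iv). The mechanism is an effective attraction on the $d$ orbital generated by screening, which is familiar from impurity models with additional channels [7].

Along other paths in coupling space the phase does end. It cannot do so through a continuous shrinking of the pinned interval, because $Q\ge2$ wherever that interval exists. This discontinuous onset is the Thouless effect, which accompanies the Kosterlitz-Thouless transition of the kink gas [5,10].

### D. Further remarks

Orbital degeneracy removes the need for an attraction. Let $\sigma$ take $N_f$ values, with $J=0$ and $U=\infty$. Equations (6) and (25) are unchanged. In Sec. III, shift each $N_\sigma$ by $u/N_f$. Then $x=\bar Q^2/2N_f$, and otherwise only numerical constants change. A crossing therefore survives if $Q_0>\sqrt{2N_f}$.

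For $V>0$ and $\mu_0=V/2$, the jump is $Q_0=|(2N_f/\pi)\arctan(V/2\Gamma)-1|$. Weak hybridization then leaves the chemical potential pinned if

$$N_f\ge4,\qquad V>2\Gamma\tan\frac{\pi(1+\sqrt{2N_f})}{2N_f}.\tag{27}$$

By (25) and flavor symmetry, $|R|=1$ would force $N(v)$ to be constant modulo 1. In the pinned state, however, $N(v)$ takes values near both $\nu_-$ and $\nu_+$. For noninteger $Q_0$ and small $t$, the damping is therefore finite. Here the additional flavors play the role of the screening channels of Ref. [7], and all interactions are on-site and repulsive.

## V. Conclusions and open questions

For a Lorentzian band and $J\geq0$, the presence of a valence non-Fermi liquid is decided by the charge difference between two branches of the ground state. At any nonzero hybridization, two branches can coexist only if this difference is at least two electrons. Conversely, every crossing with a larger difference survives weak hybridization. The resulting phase has a quenched spin, an unquenched valence, and the damping (26). A large Hubbard $U$ is not needed for it.

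Several questions remain open.

(a) I have shown that the spin correlations vanish at long times, but I have not derived their expected $1/\tau^2$ form. Nor have I derived a finite quasiparticle weight outside the pinned interval, or an upper bound matching (15).

(b) Statements (i) and (iii) hold for all $t\neq0$, but the boundary has been located only as $t\to0$. I expect $Q=2$ everywhere on the boundary, in analogy with the Ising result of Ref. [13]. The damping (26) would then vanish continuously there, while (14) jumps. This is a conjecture.

(c) For other densities of states the self-consistent bath changes with the valence, and this can itself drive first-order transitions [25]. Those lattices, ordered states, and finite $D$ are outside the present arguments.
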